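\documentclass[a4paper, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{enumerate}
\usepackage[hmargin=2.2cm, vmargin=2.5cm]{geometry}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\title{Torsion for free wreath products by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Sp}
\DeclareMathOperator{\Stab}{Stab}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
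\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to A. Freslon and R. Martos, of the torsion actions of $\G\wr_{\ast}S_{N}^{+}$ for any compact quantum group $\G$ and any $N\geqslant 4$. The main point is that a torsion action of a free product can be conjugated into a factor one letter at a time. We also give a direct proof of their theorem on the strong Baum-Connes property.
\end{abstract}

\maketitle

\section{Introduction}

A powerful way of computing the K-theory of the C*-algebras of a discrete quantum group is the approach of R. Meyer and R. Nest to the Baum-Connes conjecture \cite{MN06}. In its strong form, the conjecture asks that the equivariant Kasparov category be generated by a small family of objects. For a discrete group, this family comes from the finite subgroups. For the dual of a compact quantum group it comes from the \emph{torsion actions} \cite{Me08}, that is to say the ergodic actions on finite-dimensional C*-algebras. One is thus led to classify these actions up to equivariant Morita equivalence.

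C. Voigt proved in \cite{Vo11} that $SU_{q}(2)$ is torsion-free and has the strong Baum-Connes property. Free products of torsion-free quantum groups were then treated by R. Vergnioux and C. Voigt \cite{VV13} for the Baum-Connes property, and by Y. Arano and K. De Commer \cite{AD19} for torsion-freeness. Quantum automorphism groups, which do have torsion, were studied in \cite{Vo17}. Building on these works, A. Freslon and R. Martos obtained two results on the free wreath products of J. Bichon \cite{Bi04}, for $N\geqslant 4$:
\begin{itemize}
\item For any compact quantum group $\G$, the classes of non-trivial torsion actions of $\G\wr_{\ast}S_{N}^{+}$ correspond bijectively to the classes of torsion actions of $\G$ \cite[Thm 3.9]{FM20}.
\item The strong Baum-Connes property passes from a torsion-free $\G$ to $\G\wr_{\ast}S_{N}^{+}$ \cite[Thm 3.19]{FM20}.
\end{itemize}
Most of their work goes into the first result, of which we know no other proof. It is established for based modules over fusion rings, by an analysis of induced modules which relies on the proof of \cite[Thm 1.25]{AD19}. The argument is then repeated for module C*-categories, and actions are recovered through the Tannaka-Krein duality of \cite{DY13}.

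Our purpose is to prove both results directly on the algebras. As in \cite{FM20}, we replace $\G\wr_{\ast}S_{N}^{+}$ by its monoidally equivalent model inside $\G\ast SU_{q}(2)$, found by F. Lemeux and P. Tarrago \cite{LT16}. The bijection is then conjugation by the fundamental representation of $SU_{q}(2)$. It is injective because the retraction of the free product onto $\G$ undoes it. It is surjective because every torsion action of a free product is conjugate to an action of a factor, which we show by a one-paragraph induction on word length. Induced modules and Tannaka-Krein duality for actions disappear, and no earlier result on torsion is used.

That induction imitates the classical proof that elements of finite order in a free product of groups are conjugate into a factor \cite[Sec 4.1]{MKS66}. The idea of playing concatenation of words against finiteness of stabilizers is taken from \cite[Thm 1.25]{AD19} and \cite[Prop 3.4]{FM20}. For the Baum-Connes property, we quote the same analytic theorems from \cite{Vo11} and \cite{VV13} as \cite{FM20} does, and we follow the retract argument of \cite[Thm 5.2]{Vo17}. It is known that this argument applies to any discrete quantum subgroup, see \cite[Rem 3.20]{FM20} and the work of R. Martos \cite{Ma21}. Our contribution to this part is to carry it out on the compact side, where it needs no induced algebra, crossed product or module category.

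The paper is organized as follows. Section \ref{sec:preliminaries} fixes notations and recalls Frobenius reciprocity for equivariant modules. Section \ref{sec:torsion} deals with free products, then with the classification (Theorem \ref{thm:torsion}), and finally with the Baum-Connes property (Theorem \ref{thm:bc}).

\section{Preliminaries}\label{sec:preliminaries}

We refer to \cite{NT13} for the general theory. Given a compact quantum group $\G$, we write $C(\G)$ for its reduced C*-algebra, $\OO(\G)$ for its Hopf $*$-algebra and $\Irr(\G)$ for the set of classes of its irreducible representations. Actions $\alpha : A\to A\otimes C(\G)$ are injective and continuous, and $\sim$ denotes equivariant Morita equivalence. The \emph{spectrum} $\Spec(V)$ of a finite-dimensional $\OO(\G)$-comodule $V$ is the set of irreducible representations that it contains.

\begin{de}
A \emph{torsion action} is an action on a finite-dimensional C*-algebra $A$ whose fixed point algebra is $\C$. It is \emph{trivial} if $A\sim\C$, and $\G$ is \emph{torsion-free} if this always holds.
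\end{de}

A torsion action has no invariant ideal besides $0$ and itself, because averaging a non-zero positive element with the Haar state produces a non-zero scalar. Our main tool is the following construction.

\begin{de}
Let $(A, \alpha)$ be an action and let $v$ be a unitary representation on $H_{v}\neq 0$. The \emph{conjugate} $\Ad_{v}(A)$ is the algebra $\K(H_{v})\otimes A$ with the action $T\otimes a\mapsto v_{13}(T\otimes\alpha(a))v_{13}^{*}$.
\end{de}

We have $\Ad_{v}(A)\sim A$ and $\Ad_{v}\Ad_{w} = \Ad_{v\otimes w}$. If $\Ad_{v}(A)$ is a torsion action, then so is $A$, and $v$ is irreducible. Since an equivariant Hilbert $\C$-module is a representation, the trivial torsion actions are the $\Ad_{v}(\C)$ for $v\in\Irr(\G)$.

By a \emph{module} over a torsion action $A$ we mean a finite-dimensional equivariant right Hilbert $A$-module. Modules are direct sums of irreducible ones, $A$ itself is irreducible, and we write $X\subset Y$ if $X$ is isomorphic to a summand of $Y$. A finite-dimensional representation $v$ and a module $(X, \delta)$ give a module $v\otimes X$, with coaction $\xi\otimes x\mapsto v_{13}(\xi\otimes\delta(x))$. The space $\K(Y, X)$ of $A$-linear maps from $Y$ to $X$ is a comodule through
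\begin{equation*}
x\langle y, \cdot\rangle\mapsto x_{(0)}\langle y_{(0)}, \cdot\rangle\otimes x_{(1)}y_{(1)}^{*},
\end{equation*}
and its invariant vectors are the equivariant maps. Setting $\K(X) = \K(X, X)$, we read on this formula that $\K(A) = A$ and $\K(v\otimes X) = \Ad_{v}(\K(X))$ as actions, and that as comodules
\begin{equation}\label{eq:compacts}
\K(w\otimes Y, v\otimes X)\cong v\otimes\K(Y, X)\otimes\overline{w}.
\end{equation}
The next lemma is standard (see for instance \cite{DY13}) and contains all that we need about modules.

\begin{lem}\label{lem:modules}
Let $X$ and $Y$ be irreducible modules over a torsion action $A$ and let $v\in\Irr(\G)$.
\begin{enumerate}
\item $\K(X)$ and $\K(Y)$ are torsion actions, and $\K(Y, X)$ is an equivariant imprimitivity bimodule between them.
\item $X\subset v\otimes Y \Leftrightarrow v\in\Spec(\K(Y, X)) \Leftrightarrow Y\subset\overline{v}\otimes X$.
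\item If $\overline{v}\otimes v$ and $\K(Y)$ have no non-trivial irreducible subrepresentation in common, then $v\otimes Y$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Ergodicity in (1) is Schur's lemma. The inner products of a non-zero module span a non-zero invariant ideal of $A$. Hence $X$ and $Y$ are full, and $\K(Y, X) = X\otimes_{A}Y^{*}$ is an imprimitivity bimodule.

By \eqref{eq:compacts}, the equivariant maps $v\otimes Y\to X$ and $Y\to\overline{v}\otimes X$ are the invariant vectors of $\K(Y, X)\otimes\overline{v}$ and of $\overline{v}\otimes\K(Y, X)$ respectively, which gives (2). Likewise, the equivariant endomorphisms of $v\otimes Y$ are the invariant vectors of $v\otimes\K(Y)\otimes\overline{v}$. They form a space isomorphic to $\Hom(\overline{v}\otimes v, \K(Y))$, which gives (3).
\end{proof}

In particular, the \emph{stabilizer}
\begin{equation*}
\Stab(Y) = \{v\in\Irr(\G) \mid Y\subset v\otimes Y\} = \Spec(\K(Y))
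\end{equation*}
of an irreducible module is finite and stable under $v\mapsto\overline{v}$, and $\Stab(A) = \Spec(A)$.

We will change the quantum group in two ways. First, if $\OO(\HH)\subset\OO(\G)$ is a Hopf $*$-subalgebra, then torsion actions of $\HH$ and imprimitivity bimodules between them are simply those of $\G$ whose spectrum lies in $\Irr(\HH)$. Second, a monoidal equivalence induces a bijection between Morita equivalence classes of torsion actions which preserves the trivial class, see \cite{DV10} and \cite[Sec 8]{Vo11}.

\section{Classification of torsion actions}\label{sec:torsion}

\subsection{Free product}

By a theorem of S. Wang \cite{Wa95}, $\Irr(\G_{1}\ast\G_{2})$ is the set of \emph{words} $\gamma_{1}\cdots\gamma_{k} = \gamma_{1}\otimes\cdots\otimes\gamma_{k}$ whose letters are non-trivial irreducible representations taken alternately in $\G_{1}$ and $\G_{2}$. The empty word is the trivial representation. Let us first see what finiteness imposes on a stabilizer.

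\begin{lem}\label{lem:ends}
Let $Y$ be an irreducible module over a torsion action of $\G_{1}\ast\G_{2}$. Then, there is $i\in\{1, 2\}$ such that all the non-empty words of $\Stab(Y)$ begin and end in $\G_{i}$.
\end{lem}

\begin{proof}
Let $v$ be a longest word of $\Stab(Y)$. We may assume that it is non-empty, say ending in $\G_{i}$. If $w\in\Stab(Y)$ began in the other factor, then $Y\subset v\otimes Y\subset v\otimes w\otimes Y$ would put the longer word $vw$ in $\Stab(Y)$. Thus every non-empty $w\in\Stab(Y)$ begins in $\G_{i}$. So does $\overline{w}$, hence $w$ also ends in $\G_{i}$.
\end{proof}

The following proposition is the heart of the proof. It takes the place of \cite[Thm 3.5]{FM20}.

\begin{prop}\label{prop:freeproduct}
Any torsion action $A$ of $\G_{1}\ast\G_{2}$ is isomorphic to $\Ad_{w}(B)$ for some word $w$ and some torsion action $B$ of $\G_{1}$ or of $\G_{2}$.
\end{prop}

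\begin{proof}
We argue by induction on the maximal length $\ell(A)$ of a word of $\Spec(A) = \Stab(A)$. By Lemma \ref{lem:ends} and symmetry, we may assume that the non-empty words of $\Spec(A)$ begin and end in $\G_{1}$. If $\ell(A)\leqslant 1$, then $A$ is an action of $\G_{1}$ and we are done.

Otherwise $\Stab(A)$ contains a word $\beta v\gamma$, where $\beta$ and $\gamma$ are letters from $\G_{1}$ and $v$ begins and ends in $\G_{2}$. Since $A\subset\beta\otimes(v\gamma\otimes A)$, there is an irreducible module $Y$ such that
\begin{equation*}
A\subset\beta\otimes Y \quad\text{and}\quad Y\subset v\gamma\otimes A\subset v\otimes\gamma\otimes\beta\otimes Y.
\end{equation*}
Thus $\Stab(Y)$ contains a subrepresentation of $v\otimes(\gamma\otimes\beta)$, hence a word beginning with $v$. By Lemma \ref{lem:ends}, all its non-empty words then begin and end in $\G_{2}$. Lemma \ref{lem:modules}(3) now shows that $\beta\otimes Y$ is irreducible. It is therefore isomorphic to the module $A$, and
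\begin{equation*}
A\cong\K(\beta\otimes Y) = \Ad_{\beta}(\K(Y)).
\end{equation*}
Each non-empty $x\in\Stab(Y)$ gives a word $\beta x\overline{\beta}\in\Spec(A)$, so that $\ell(\K(Y))\leqslant\ell(A) - 2$. By induction $\K(Y)\cong\Ad_{w'}(B)$, whence $A\cong\Ad_{\beta\otimes w'}(B)$. As $A$ is ergodic, $\beta\otimes w'$ is irreducible, i.e. a word.
\end{proof}

\subsection{Free wreath product}

Fix $N\geqslant 4$ and let $0 < q\leqslant 1$ satisfy $q + q^{-1} = \sqrt{N}$. We denote by $u_{n} = \overline{u}_{n}$ the irreducible representation of $SU_{q}(2)$ of dimension $n+1$ and set $u = u_{1}$. Recall that $u_{m}\otimes u_{n} = u_{\vert m-n\vert}\oplus u_{\vert m-n\vert+2}\oplus\cdots\oplus u_{m+n}$. The free wreath product only enters through the following theorem, which is also the starting point of \cite{FM20}. It was proven in \cite{LT16} for matrix quantum groups of Kac type, from a description of the intertwiner spaces which P. Fima and L. Pittau extended to every $\G$ in \cite{FP16}.

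\begin{thm}[Lemeux-Tarrago, Fima-Pittau]\label{thm:model}
Let $\G$ be a compact quantum group and let $\OO(\HH_{q})\subset\OO(\G\ast SU_{q}(2))$ be generated by the coefficients of the representations $u\otimes\gamma\otimes u$ for $\gamma\in\Irr(\G)$. Then, $\G\wr_{\ast}S_{N}^{+}$ and $\HH_{q}$ are monoidally equivalent.
\end{thm}

We first need to know that the second factor has no torsion. This is \cite[Prop 3.2]{Vo11} and \cite[Prop 1.23]{AD19}, but it can be checked in a few lines by starting from a module of minimal dimension, as is done for free unitary quantum groups in \cite[Thm 1.24]{AD19}.

\begin{lem}\label{lem:su2}
The quantum group $SU_{q}(2)$ is torsion-free.
\end{lem}

\begin{proof}
Let $A$ be a torsion action and let $Y_{0}$ be a non-zero module of minimal dimension, which is of course irreducible. Write $t(Y)$ for the largest $n$ such that $u_{n}\in\Spec(Y)$. Since $t(u\otimes Y) = t(Y) + 1$, we can successively choose irreducible modules $Y_{k+1}\subset u\otimes Y_{k}$ with $t(Y_{k+1}) = t(Y_{k}) + 1$. They are pairwise non-isomorphic and their dimensions $d_{k}$ tend to infinity. Setting $Y_{-1} = 0$, Lemma \ref{lem:modules}(2) yields modules $Z_{k}$ such that
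\begin{equation*}
u\otimes Y_{k}\cong Y_{k-1}\oplus Y_{k+1}\oplus Z_{k}, \quad\text{hence}\quad d_{k+1} - d_{k} = d_{0} - \sum_{j=0}^{k}\dim(Z_{j}).
\end{equation*}
A non-zero $Z_{j}$ would have dimension at least $d_{0}$ and would make $(d_{k})_{k\geqslant j}$ non-increasing. Thus all the $Z_{j}$ vanish, and $u_{k}\otimes Y_{0}\cong Y_{k}$ by induction. It follows that $\Stab(Y_{0}) = \{u_{0}\}$, so that $A\sim\K(Y_{0}) = \C$.
\end{proof}

Next we locate $\Irr(\HH_{q})$ among the words of $\G\ast SU_{q}(2)$. Define the \emph{degree} of a word to be the sum of the indices of its letters $u_{n}$. Call a word \emph{admissible} if, for each of its letters from $\G$, the part of the word to the left of that letter has odd degree. Let $W_{0}$ (resp. $W_{1}$) be the set of admissible words of even (resp. odd) degree.

\begin{lem}\label{lem:words}
We have $\Irr(\HH_{q}) = W_{0}$. Moreover, $\Spec(w\otimes\gamma\otimes u)\subset W_{0}$ for all $w\in W_{1}$ and $\gamma\in\Irr(\G)$.
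\end{lem}

\begin{proof}
Write an admissible word as $w = w'\otimes u_{n}$, where $n\geqslant 0$ and $w'$ does not end in $SU_{q}(2)$. The components $w'\otimes u_{n\pm 1}$ of $w\otimes u$ are then admissible, of parity opposite to that of $w$. Write a word of $W_{1}$ as $w = w''\otimes\beta$, where $w''\in W_{1}$ ends in $SU_{q}(2)$ and $\beta\in\Irr(\G)$ may be trivial. The components of $w\otimes\gamma$ are of the same form, hence lie in $W_{1}$. This proves the second assertion. It also shows that $W_{0}$, which contains the empty word, is stable under tensoring on the right by $u\otimes\gamma\otimes u$. Hence $\Irr(\HH_{q})\subset W_{0}$.

Conversely, in a word $w\in W_{0}$ replace each letter $u_{n}$ by $u^{\otimes n}$, which contains it, and group the copies of $u$ in consecutive pairs. By admissibility, each letter from $\G$ lies inside a pair. Thus $w$ is contained in a tensor product of representations $u\otimes\gamma\otimes u$, with $\gamma$ possibly trivial.
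\end{proof}

The classification follows by putting these facts together.

\begin{thm}[Freslon-Martos]\label{thm:torsion}
For any compact quantum group $\G$, the map $B\mapsto\Ad_{u}(B)$ induces a bijection from the equivariant Morita equivalence classes of torsion actions of $\G$ onto those of non-trivial torsion actions of $\HH_{q}$, hence onto those of non-trivial torsion actions of $\G\wr_{\ast}S_{N}^{+}$, for every $N\geqslant 4$.
\end{thm}

\begin{proof}
\emph{The map is well defined.} Let $B$ be a torsion action of $\G$ and let $Y$ be an irreducible $\G$-equivariant module over it. Regard both as equivariant for $\G\ast SU_{q}(2)$. Since $u_{2}\notin\Irr(\G)$, the modules $u\otimes B$ and $u\otimes Y$ are irreducible by Lemma \ref{lem:modules}(3). In particular $\Ad_{u}(B)\cong u\otimes B\otimes u$ is a torsion action of $\HH_{q}$. The torsion actions of $\G$ equivalent to $B$ are the $\K(Y)$, and $\K(u\otimes B, u\otimes Y)\cong u\otimes Y\otimes u$ is an $\HH_{q}$-equivariant imprimitivity bimodule between $\Ad_{u}(\K(Y))$ and $\Ad_{u}(B)$.

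\emph{It is injective.} Let $\pi : \OO(\G\ast SU_{q}(2))\to\OO(\G)$ be the Hopf $*$-algebra morphism given by the identity on the first factor and the counit on the second one. Composing coactions with $\pi$ turns $\HH_{q}$-equivariant Morita equivalences into $\G$-equivariant ones. It sends $\Ad_{u}(B)$ to $M_{2}(\C)\otimes B$, with $\G$ acting on $B$ only, and this is equivalent to $B$.

\emph{It misses the trivial class.} If $\Ad_{u}(B)\sim\C$ for $\HH_{q}$, then applying $\pi$ gives $B\sim\C$. Hence $\Ad_{u}(\C) = M_{2}(\C)$ is trivial for $\HH_{q}$, which must then have an irreducible representation of dimension $2$. But a non-empty word of $W_{0}$ has degree at least $2$, hence dimension at least $3$.

\emph{It reaches all the other classes.} Let $A$ be a torsion action of $\HH_{q}$. Viewing it as an action of $\G\ast SU_{q}(2)$, we have $A\cong\Ad_{w}(B)$ by Proposition \ref{prop:freeproduct}. If $B$ is an action of $SU_{q}(2)$, then $B\cong\Ad_{u_{n}}(\C)$ by Lemma \ref{lem:su2} and we replace $(w, B)$ by $(w\otimes u_{n}, \C)$. We may thus assume that $B$ is a torsion action of $\G$ and, absorbing the last letter of $w$ into $B$ if necessary, that $w$ does not end in $\G$. By Lemma \ref{lem:words},
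\begin{equation}\label{eq:spectrum}
\Spec(w\otimes B\otimes\overline{w}) = \Spec(A)\subset W_{0}.
\end{equation}
The word $w$ is admissible. Indeed, either it is empty or $w = w'u_{n}$ with $n\geqslant 1$. In the second case the word $w'u_{2}\overline{w'}\subset w\otimes\overline{w}$ is admissible by \eqref{eq:spectrum}, hence so are $w'$ and $w$. Two cases remain:
\begin{itemize}
\item If $w\in W_{0}$, a non-trivial $\gamma\in\Spec(B)$ would give the non-admissible word $w\gamma\overline{w}$ in \eqref{eq:spectrum}. Thus $B = \C$, and $A\cong\Ad_{w}(\C)$ is trivial because $w\in\Irr(\HH_{q})$.
\item If $w\in W_{1}$, the imprimitivity bimodule $\K(u\otimes B, w\otimes B)\cong w\otimes B\otimes u$ has its spectrum in $\Irr(\HH_{q})$ by Lemma \ref{lem:words}. Thus $A\sim\Ad_{u}(B)$ for $\HH_{q}$.
\end{itemize}
The statement for $\G\wr_{\ast}S_{N}^{+}$ now follows from Theorem \ref{thm:model}.
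\end{proof}

\subsection{The Baum-Connes property}

As usual in KK-theory, all C*-algebras are from now on separable, including those of the quantum groups. Let $\langle\T_{\G}\rangle$ be the localizing subcategory of $KK^{\G}$ generated by the algebras $B\otimes D$, where $B$ is a torsion action and $\G$ acts trivially on $D$. One says that $\G$ has the \emph{strong Baum-Connes property} if $\langle\T_{\G}\rangle = KK^{\G}$. For a torsion-free $\G$, this amounts to
\begin{equation}\tag{$\ast$}\label{eq:generated}
KK^{\G} \text{ is generated, as a localizing subcategory, by the algebras on which } \G \text{ acts trivially.}
\end{equation}
We will use the following known results.
\begin{enumerate}[(a)]
\item The category $KK^{\G}$ is triangulated by the mapping cone triangles. Any homotopy invariant, split exact and stable functor from $\G$-C*-algebras to an additive category factors uniquely through it \cite[Thm 4.4 and Prop 4.5]{NV10}. Here \emph{stable} means that the corner inclusions $\Ad_{v}(A)\to\Ad_{v\oplus v'}(A)$ become invertible, for non-zero separable representations $v$ and $v'$.
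\item A monoidal equivalence induces an equivalence of triangulated categories which matches the generators $B\otimes D$, hence preserves the strong Baum-Connes property (\cite[Sec 8]{Vo11}, \cite[Sec 5]{Vo17}).
\item $SU_{q}(2)$ satisfies \eqref{eq:generated}, by \cite{Vo11} for $q < 1$ and \cite{MN07} for $q = 1$.
\item If $\G_{1}$ and $\G_{2}$ satisfy \eqref{eq:generated}, then so does $\G_{1}\ast\G_{2}$. This is \cite[Thm 6.6]{VV13}, where \eqref{eq:generated} appears in its Baaj-Skandalis dual form as the $\mathcal{TI}$-strong Baum-Connes property.
\end{enumerate}
What is left is to go from the free product down to $\HH_{q}$, and we do this by cutting the spectrum.

\begin{prop}\label{prop:subgroup}
Let $\HH$ and $\F$ be compact quantum groups such that $\OO(\HH)$ is a Hopf $*$-subalgebra of $\OO(\F)$. If $\F$ satisfies \eqref{eq:generated}, then $\HH$ has the strong Baum-Connes property.
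\end{prop}

\begin{proof}
For an action $(A, \alpha)$ of $\F$, let $A_{\HH}$ be the closed span of the spectral subspaces indexed by $\Irr(\HH)$. This is an $\HH$-C*-algebra. Let $\rho$ be the sum of countably infinitely many copies of each irreducible representation of $\F$ and set
\begin{equation*}
R(A) = \Ad_{\rho}(A)_{\HH}.
\end{equation*}

\emph{$R$ descends to KK-theory.} Compression to $L^{2}(\HH)\subset L^{2}(\F)$ is a conditional expectation $E : C(\F)\to C(\HH)$ which kills the coefficients of $\Irr(\F)\setminus\Irr(\HH)$, see \cite[Sec 2]{Ve04}. Hence $\alpha^{-1}\circ(\id\otimes E)\circ\alpha$ is a conditional expectation onto $A_{\HH}$ which kills the other spectral subspaces and commutes with equivariant $*$-homomorphisms. It follows that $R$ commutes with kernels, fibre products, countable direct sums and minimal tensor products by algebras on which $\F$ acts trivially. It therefore preserves split extensions, homotopies, suspensions and mapping cones. Moreover, $\rho\otimes v\cong\rho$ for any non-zero separable $v$, so that $R$ turns the inclusions of (a) into the corner inclusion $R(A)\to M_{2}(R(A))$. By (a), $R$ induces a triangulated functor $KK^{\F}\to KK^{\HH}$ commuting with countable direct sums.

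\emph{$R$ takes values in $\langle\T_{\HH}\rangle$.} If $\F$ acts trivially on $D$, then $R(D) = Q\otimes D$ with $Q = R(\C)$. In view of \eqref{eq:generated}, it suffices to show that $Q$ is equivariantly Morita equivalent to a direct sum of torsion actions. The projections $p_{n}$ onto the irreducible summands defining $\rho$ are invariant, hence lie in $Q$, and their finite sums form an approximate unit. Each $p_{n}Qp_{n}$ is a torsion action of $\HH$, equivalent through $Qp_{n}$ to the closed ideal $I_{n}$ generated by $p_{n}$. If $I_{m}I_{n}\neq 0$, then $p_{m}I_{n}p_{m}$ is a non-zero invariant ideal of $p_{m}Qp_{m}$. It thus contains $p_{m}$, and $I_{m} = I_{n}$ by symmetry. Hence $Q$ is the direct sum of the distinct ideals $I_{n}$, as required.

\emph{Every object of $KK^{\HH}$ is a retract of a value of $R$.} Let $A$ be an $\HH$-C*-algebra, regarded as an $\F$-C*-algebra. Write $\rho = \rho_{0}\oplus\rho_{1}$, where $\rho_{0}$ gathers the summands belonging to $\Irr(\HH)$. If $x, y, z\in\Irr(\HH)$ and $v\in\Irr(\F)$ satisfy $x\subset v\otimes y\otimes\overline{z}$, then $v\subset x\otimes z\otimes\overline{y}$ is in $\Irr(\HH)$. No element of $\Irr(\HH)$ can therefore occur in the off-diagonal corners of $\Ad_{\rho_{0}\oplus\rho_{1}}(A)$, so that
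\begin{equation*}
R(A) = \Ad_{\rho_{0}}(A)\oplus\Ad_{\rho_{1}}(A)_{\HH}.
\end{equation*}
The first summand is $\HH$-equivariantly Morita equivalent to $A$. Localizing subcategories being closed under retracts, we get $A\in\langle\T_{\HH}\rangle$.
\end{proof}

\begin{thm}[Freslon-Martos]\label{thm:bc}
If $\G$ is torsion-free and has the strong Baum-Connes property, then $\G\wr_{\ast}S_{N}^{+}$ has the strong Baum-Connes property for every $N\geqslant 4$.
\end{thm}

\begin{proof}
By (c) and (d), $\G\ast SU_{q}(2)$ satisfies \eqref{eq:generated}. Proposition \ref{prop:subgroup} gives the strong Baum-Connes property for $\HH_{q}$, and it passes to $\G\wr_{\ast}S_{N}^{+}$ by Theorem \ref{thm:model} and (b).
\end{proof}

\begin{rem}
The assumption $N\geqslant 4$ is not repeated in the statement of \cite[Thm 3.19]{FM20}, but it is in force there too, since that proof also starts from Theorem \ref{thm:model}.
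\end{rem}

\end{document}
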